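# Leray's problem with wall friction and arbitrary flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leray's problem asks for a steady Navier–Stokes flow through a distorted channel or pipe that carries a prescribed flux and tends to Poiseuille flow in each outlet. For walls with positive friction it has been solved only under a bound on the flux. We solve it for every flux under the Navier condition, in planar domains with $\alpha d<\pi/4$ and in axisymmetric pipes with $\alpha d\le4$. Here $\alpha$ is the friction in an outlet and $d$ is its half-width or radius. The junction is arbitrary and the convergence is exponential. We also prove a conjecture of Li, Pan and Yang for $0\le\alpha\le4$. For no-slip walls, we show that plane Poiseuille flow is the only bounded flow without reversal, at every flux.

## 1. Introduction

### 1.1 The problem

We consider
$$
\begin{aligned}
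&-\Delta u+u\cdot\nabla u+\nabla p=0,\quad \operatorname{div}u=0&&\text{in }\Omega,\\
&u\cdot\nu=0,\quad 2(Du\,\nu)_{\tan}+\alpha u=0&&\text{on }\partial\Omega .
\end{aligned}\tag{1}
$$
Here $Du$ is the symmetric gradient and $\nu$ is the outer normal. The value $\alpha=\infty$ denotes the no-slip condition $u=0$.

The domain $\Omega\subset\mathbb R^n$, $n=2,3$, is smooth and connected. It is the union of a bounded set and $N\ge2$ disjoint outlets. In suitable Cartesian coordinates the $j$-th outlet is $O_j=\{|x'|<d_j,\ z>0\}$, and its lateral boundary lies in $\partial\Omega$. Obstacles are allowed. Except in the no-slip case, $\alpha\ge0$ is a smooth function equal to a constant $\alpha_j$ on the wall of $O_j$. If $n=3$, we assume that $\Omega$ and $\alpha$ are axisymmetric and that there are two outlets, both centred on the axis.

Scaling an outlet to $d_j=1$ replaces $\alpha_j$ by $\alpha_jd_j$. The Poiseuille flows of flux $\Phi$ in the pipe $\{r<1\}$ and in the strip $S=\{(x,y):|y|<1\}$ are, respectively,
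$$
P=\frac{2\Phi}{\pi(\alpha+4)}(\alpha+2-\alpha r^2)\,e_z,\qquad P=\kappa(1-\gamma y^2)\,e_x ,
$$
where
$$
\gamma=\frac{\alpha}{\alpha+2}\in[0,1],\qquad \kappa=\frac{3\Phi}{2(3-\gamma)} .
$$
Given outgoing fluxes $\Phi_j$ with sum zero, *Leray's problem* is to find a solution of (1) that tends in each outlet to the Poiseuille flow $P_j$ of flux $\Phi_j$.

### 1.2 Previous results

*No slip.* Amick [3] and Ladyzhenskaya and Solonnikov [8] solved the problem for small flux. For every flux, [8] gives a solution with uniformly bounded local energy, but its behaviour at infinity is unknown; see [5, Ch. XIII]. The missing step is a Liouville theorem in the straight outlet.

In the strip, Galdi, Gazzola, Korobkov, Ren and Sperone [6] proved local uniqueness of Poiseuille flow for every flux. Sha, Wang and Xie [18] proved conditional uniqueness results for periodic flows. In the pipe, Sha, Wang and Xie [19] recently proved that a bounded axisymmetric flow with $u_z\ge0$ is Poiseuille flow.

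*Zero friction.* Here the limiting flow is constant. The planar problem was solved for every flux by Mucha [14], Sha, Wang and Xie [16], and Li, Pan and Yang [12]. Konieczny [7] treated a three-dimensional problem with mixed boundary conditions.

*Positive friction.* Li, Pan and Yang solved the problem in pipes for small flux [11], and in planar channels when $\alpha|\Phi|/(1+\alpha)$ is small [12]. Planar solutions of arbitrary flux were constructed in [15, 17], without identifying their limits when the flux is large.

In the straight pipe, Wang and Xie [20] proved structural stability under axisymmetric perturbations, uniformly in the flux. Li and Wu [13], improving [9], proved global uniqueness without symmetry when
$$
|\Phi|\le2\pi\sqrt{40/7}\qquad\text{or}\qquad|\Phi|<\sqrt2\,\pi^2(\alpha+4)/\alpha .
$$
Li, Pan and Yang [10, Conjecture 1.6] conjectured that for all $\alpha\in[0,\infty]$ and all $\Phi$, an axisymmetric solution with $u,\nabla u\in L^\infty$ equals $P$, up to a rigid rotation if $\alpha=0$. For $\alpha=0$ they proved this for flows of zero flux and for periodic flows.

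To my knowledge, neither Leray's problem nor this conjecture had been settled for all fluxes at any positive friction.

### 1.3 New results

Let $C_b^\infty$ denote the functions that are smooth up to the boundary and bounded with all their derivatives. We call a solution *bounded* if $u\in C_b^\infty$. By (R1) below, this includes every weak solution with uniformly bounded local $H^1$ norms, and hence the classes in [8] and [10].

**Theorem 1 (Leray's problem for arbitrary flux).** *Assume that for every outlet*
$$
0<\alpha_jd_j<\pi/4\quad\text{if }n=2,\qquad\qquad 0<\alpha_jd_j\le4\quad\text{if }n=3 .
$$
*Then for all fluxes with $\sum_j\Phi_j=0$, problem (1) has a smooth solution such that, for some $c>0$ and all $m\ge0$,*
$$
|\nabla^m(u-P_j)|\le C_me^{-cz}\quad\text{in }O_j. \tag{2}
$$
*Moreover, every bounded solution with these fluxes (axisymmetric if $n=3$, with swirl allowed) satisfies (2).*

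There is no smallness condition on the shape of the junction or on its friction. The proof rests on two Liouville theorems.

**Theorem 2 (straight pipe).** *Let $u$ be a bounded solution in the unit pipe, with arbitrary flux.*

*(a) If $0<\alpha\le4$ and $u$ is axisymmetric, then $u=P$.*

*(b) If $\alpha=0$, then $u=P+c\,re_\theta$ for a constant $c$. No symmetry is assumed.*

*In particular, the conjecture of Li, Pan and Yang holds for $0\le\alpha\le4$.*

In the strip, write $u=(\psi_y,-\psi_x)$ with $\psi(x,\pm1)=\pm\Phi/2$.

**Theorem 3 (straight channel).** *Let $u$ be a bounded solution in $S$, with arbitrary flux.*

*(a) If $0<\alpha<\pi/4$, then $u=P$.*

*(b) If $0<\alpha\le1$ or $\alpha=\infty$, and if $|\psi|\le|\Phi|/2$ in $S$, then $u=P$.*

The condition in (b) holds whenever the axial velocity does not change sign. This gives a criterion for the classical no-slip problem.

**Corollary 4 (no slip).** *Let $n=2$ and $\alpha=\infty$. A bounded solution with arbitrary fluxes satisfies (2) in $O_j$ if and only if its backflow dies out there, that is,*
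$$
\int_{|x'|<d_j}|u\cdot e_z|\,dx'\longrightarrow|\Phi_j|\qquad\text{as }z\to\infty .
$$

The unconditional problem for larger friction, including no slip, remains open. So does the three-dimensional problem without symmetry. The constants $4$ and $\pi/4$ are not claimed to be optimal.

### 1.4 The method

Our focus on small friction follows Li and Wu [13]. They subtract the part of the flow that their estimate does not see, and they control the Robin wall term by an explicit positive comparison function. They work with the energy, so the remaining shear must be absorbed by viscosity. This restricts the flux.

We apply two analogous steps to the vorticity in $L^\infty$. Convection is then only a drift, and its size plays no role. In the pipe we subtract $P$ and compare with $1-r^2$. In the channel we subtract a multiple of $\sin(\pi y/4)$ from $\psi$ and compare with the Robin ground state $\cos(\pi y/4)$. Mucha [15] used the vorticity maximum principle with slip walls to prove existence.

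In the channel, this comparison gives $|\psi|\le|\Phi|/2$. We finish with a planar counterpart of the multiplier introduced in [19], in which the inverse of a cubic replaces their square root.

## 2. Preliminaries

We use two standard consequences of local regularity for the Stokes system with Navier or Dirichlet conditions [1, 2, 4, 5] and the usual bootstrap.

**(R1)** A weak solution of (1) with $\sup_{x}\|u\|_{H^1(\Omega\cap B_1(x))}<\infty$ belongs to $C_b^\infty$.

**(R2)** In a straight channel or pipe, let $w$ be a smooth solution of
$$
-\Delta w+b\cdot\nabla w+w\cdot\nabla P+\nabla q=0,\qquad\operatorname{div}w=0, \tag{3}
$$
with the wall conditions of (1) and $b\in C_b^\infty$. Then $\|w\|_{C^m(|z-s|\le1)}\le C_m\|w\|_{H^1(|z-s|<2)}$, uniformly in $s$.

The difference $w=u-P$ solves (3) with $b=u$. By the *linearized problem* we mean (3) with $b=P$, the wall conditions, and zero flux.

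We shall also use two consequences of the Arzelà–Ascoli theorem. Axial translates of a $C_b^\infty$ function subconverge locally with all derivatives. A function in $C_b^\infty\cap L^2$ tends to zero at infinity with all derivatives.

**Lemma 5.** *Let $B$ be the unit ball of $\mathbb R^m$. Let $f$ be bounded and continuous on $\overline B\times\mathbb R$, of class $C^2$ inside, and nonpositive on $\partial B\times\mathbb R$. Suppose that on $\{f>0\}$ the field $b$ is bounded and $Lf:=\Delta f-b\cdot\nabla f\ge0$. Then $f\le0$.*

*Proof.* Take $\lambda=1+\sup_{\{f>0\}}|b|$ and $0<\delta<e^{-\lambda}$. The function
$$
h=2e^\lambda-e^{\lambda x_1}+\delta\sqrt{1+z^2}
$$
is positive, tends to infinity with $|z|$, and satisfies $Lh<0$ on $\{f>0\}$. If $f-\varepsilon h$ were positive somewhere, it would have a positive interior maximum. At that point $L(f-\varepsilon h)>0$, which is impossible. Let $\varepsilon\to0$. ∎

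## 3. The straight pipe

In this section $b\in C_b^\infty$ is an axisymmetric, divergence-free field that is tangent to the wall. Let
$$
\Delta_5=\partial_r^2+\frac3r\partial_r+\partial_z^2 .
$$
This is the Laplacian on $\mathbb R^4\times\mathbb R$, acting on functions that are radial in $\mathbb R^4$.

**Lemma 6 (no swirl).** *Let $0<\alpha<\infty$ and let $v\,e_\theta\in C_b^\infty$ be axisymmetric. Suppose that $\Gamma=rv$ satisfies*
$$
\Gamma_{rr}-\frac1r\Gamma_r+\Gamma_{zz}=b\cdot\nabla\Gamma, \tag{4}
$$
*and that $v_r-v+\alpha v=0$ at $r=1$. Then $v=0$.*

*Proof.* First, a solution of (4) with $|\Gamma|\le Cr$ that vanishes on the wall is zero. Indeed, Lemma 5 applies to $\pm\Gamma-\varepsilon$ with drift $b+2e_r/r$, because these functions are negative near the axis.

Put $\sigma=v/r$. In three dimensions, (4) and the wall condition read
$$
\operatorname{div}\big(r^2(\nabla\sigma-\sigma b)\big)=0,\qquad \sigma_r+\alpha\sigma=0\ \text{ at }r=1 .
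$$
Test with $\eta(z)s_\delta(\sigma)$, where $\eta\ge0$ has compact support and $s_\delta(t)=t/\sqrt{t^2+\delta^2}$. Dropping the nonnegative term $\int r^2\eta s_\delta'(\sigma)|\nabla\sigma|^2$ gives
$$
\alpha\int_{r=1}\eta\,\sigma s_\delta(\sigma)\le\int r^2\eta\,\sigma s_\delta'(\sigma)\,b\cdot\nabla\sigma-\int\eta'\,s_\delta(\sigma)(\Gamma_z-b_z\Gamma).
$$
The function $ts_\delta'(t)$ is bounded by $1$ in absolute value and tends to zero pointwise as $\delta\to0$. Therefore
$$
\alpha\int_{r=1}\eta|\Gamma|\le\int|\eta'|\,\big(|\Gamma_z|+|b||\Gamma|\big). \tag{5}
$$
Choose $\eta=1$ on $[-T,T]$, supported in $[-T-1,T+1]$, with $|\eta'|\le2$. The right side is bounded in $T$. Thus $\Gamma(1,\cdot)$ is integrable and Lipschitz, so it tends to zero at infinity.

Every limit of translates of $\Gamma$ towards $z=\pm\infty$ therefore vanishes on the wall. It solves (4) with a limiting drift, so it is zero. Hence $\Gamma,\Gamma_z\to0$ uniformly as $|z|\to\infty$. Letting $T\to\infty$ in (5) now gives $\Gamma=0$ on the wall, and so everywhere. ∎

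**Lemma 7.** *Let $0\le\alpha\le4$. Let $w\in C_b^\infty$ be axisymmetric, swirl-free and divergence-free, with zero flux and the wall conditions of (1). Suppose that $\xi=(\partial_zw_r-\partial_rw_z)/r$ satisfies*
$$
\Delta_5\xi=b\cdot\nabla\xi . \tag{6}
$$
*Then $w=0$.*

*Proof.* Put $\phi(r,z)=\int_0^1t\,w_z(tr,z)\,dt$. Both $\phi$ and $\xi$ extend to smooth even functions of $r$ with bounded derivatives. We regard them as functions on the unit cylinder in $\mathbb R^4\times\mathbb R$. Incompressibility gives
$$
w_z=2\phi+r\phi_r,\qquad w_r=-r\phi_z,\qquad-\Delta_5\phi=\xi .
$$
Zero flux and the wall conditions $w_r=0$, $\partial_rw_z=-\alpha w_z$ give
$$
\phi=0,\qquad\xi=\alpha\phi_r\qquad\text{at }r=1 .
$$
Let $M=\sup|\xi|$. By (6) and Lemma 5, $M=\sup_{r=1}|\xi|$. Since $-\Delta_5(1-r^2)=8$, Lemma 5 also gives
$$
|\phi|\le\frac M8(1-r^2).
$$
Hence $|\phi_r|\le M/4$ on the wall, and $M\le\alpha M/4$. If $\alpha<4$, then $M=0$.

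Suppose that $\alpha=4$ and $M>0$. Pass to a limit of translates, and change sign if necessary. We may then assume that $|\xi|\le M$ and $\xi(1,0)=M$, so that $\phi_r(1,0)=M/4$. The function $f=\phi+M(1-r^2)/8$ satisfies
$$
f\ge0,\qquad-\Delta_5f=\xi+M\ge0,\qquad f(1,0)=f_r(1,0)=0 .
$$
Hopf's lemma forces $f\equiv0$. Then $\xi\equiv-M$, a contradiction.

Thus $M=0$ in all cases, so $\phi=0$ and $w=0$. ∎

**Proof of Theorem 2(a).** The function $ru_\theta$ satisfies (4) with $b=u$, so $u_\theta=0$ by Lemma 6. For a flow without swirl, $(\partial_zu_r-\partial_ru_z)/r$ satisfies (6) with $b=u$. For $P$, this quantity is constant. Hence Lemma 7 applies to $w=u-P$. ∎

**Lemma 8.** *For $0<\alpha\le4$, the linearized problem in the pipe has no nonzero axisymmetric solution in $C_b^\infty$.*

*Proof.* Since $P$ has no swirl and $\partial_rP_z/r$ is constant, the linearized equations give (4) and (6) with $b=P$. Apply Lemmas 6 and 7. ∎

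**Proof of Theorem 2(b).** Now $P=(\Phi/\pi)e_z$. Put $w=u-P$. With integrals over the cross-section at height $z$, define
$$
E(z)=\int\Big(\tfrac12|w|^2u_z+pw_z-2w\cdot Du\,e_z\Big),\qquad J(z)=\int re_\theta\cdot\big(u\,u_z-2Du\,e_z\big).
$$
Multiply the equation by $w$ and by the rigid rotation $re_\theta$. Both are tangent to the wall, where the tangential stress vanishes. We obtain
$$
E'=-2\int|Du|^2,\qquad J'=0 .
$$
Since $\int w_z=0$, we may replace $p$ in $E$ by $p-p(0,z)$, which is bounded because $\nabla p$ is bounded. So $E$ is bounded and $Du\in L^2$.

Along suitable sequences $z\to\pm\infty$, the translates of $u$ therefore converge to rigid motions that are tangent to the wall and have flux $\Phi$. These have the form $P+c_\pm re_\theta$. It follows that
$$
J=\Phi c_\pm/2,\qquad E(\pm\infty)=\Phi c_\pm^2/4 .
$$
The first relation shows that $\Phi=0$ or $c_+=c_-$. In either case $E(+\infty)=E(-\infty)$. Hence $Du=0$, and $u$ is itself such a rigid motion. ∎

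## 4. The straight channel

Put $\omega=\Delta\psi$. Then $\Delta\omega=u\cdot\nabla\omega$. On $y=\pm1$ the wall condition is
$$
\omega=\mp\alpha\psi_y\quad(\alpha<\infty),\qquad\qquad\psi_y=0\quad(\alpha=\infty). \tag{7}
$$

### 4.1 The stream function lies between its wall values

**Lemma 9.** *If $0\le\alpha<\pi/4$, every bounded solution satisfies $|\psi|\le|\Phi|/2$.*

*Proof.* Set
$$
k=\frac\pi4,\qquad Q=\frac\Phi2,\qquad f=\omega+k^2\psi,\qquad s=\sup|\psi|\ge|Q|,\qquad M=\sup|f| .
$$
Since $u\cdot\nabla\psi=0$,
$$
\Delta f-u\cdot\nabla f=k^2\omega=k^2(f-k^2\psi).
$$
The right side has the sign of $f$ wherever $|f|>k^2s$. By Lemma 5,
$$
M\le\max\Big\{k^2s,\ \sup_{\partial S}|f|\Big\}. \tag{8}
$$

The operator $\Delta+k^2$ obeys the maximum principle for bounded functions on $S$. To see this, divide by its positive solution $\cos ky$ and apply Lemma 5 with drift $2k\tan(ky)\,e_y$. Since $(\Delta+k^2)\psi=f$, we obtain
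$$
\big|\psi-\sqrt2\,Q\sin ky\big|\le\frac M{k^2}\big(\sqrt2\cos ky-1\big). \tag{9}
$$
Both sides vanish on the walls, so $|\psi_y-kQ|\le M/k$ there. With $t=\alpha/k<1$, condition (7) gives
$$
|f|=|k^2Q-\alpha\psi_y|\le(1-t)k^2|Q|+tM\qquad\text{on }\partial S .
$$
If $M>k^2s$, the right side is less than $M$, contradicting (8). So $M\le k^2s$.

Inserting this in (9) yields
$$
|\psi|\le\sqrt2\,\big(|Q||\sin ky|+s\cos ky\big)-s\le\sqrt{2(Q^2+s^2)}-s .
$$
Taking the supremum gives $4s^2\le2Q^2+2s^2$, that is, $s\le|Q|$. ∎

Thus Theorem 3(a) follows from Theorem 3(b).

### 4.2 An inequality on each cross-section

Let $g(t)=t-\gamma t^3/3$, so that $\kappa g(y)$ is the stream function of $P$. The cubic $g$ is strictly increasing on $[-1,1]$. In the rest of this section, $\int$ without limits means $\int_{-1}^1dy$.

**Lemma 10.** *Let $0<\alpha\le1$ or $\alpha=\infty$. Let $Y$ be smooth on $\overline S$, with $|Y|\le1$ and $Y(x,\pm1)=\pm1$. Suppose that $\psi=g(Y)$ and $\omega=\Delta\psi$ satisfy (7). Then*
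$$
\int(Y-y)\Delta\omega\ \ge\ V'(x)+\gamma\int(Y-y)^2,
$$
*where*
$$
V=\int\Big[(Y-y)\omega_x-\omega Y_x+\tfrac23(\psi_{yy}Y_x-\psi_{xy}Y_y)-\tfrac{2\gamma}3Y|\nabla Y|^2Y_x\Big]. \tag{10}
$$

*Proof.* Define
$$
Z=\tfrac23g'(Y)\big(\Delta Y\,\nabla Y-\nabla^2Y\,\nabla Y\big)+\tfrac13g''(Y)|\nabla Y|^2\nabla Y .
$$
In $\operatorname{div}Z$, the terms containing $\nabla^2Y(\nabla Y,\nabla Y)$ cancel. Since $g'''=-2\gamma$,
$$
\operatorname{div}Z=\tfrac23g'(Y)\big((\Delta Y)^2-|\nabla^2Y|^2\big)+g''(Y)|\nabla Y|^2\Delta Y-\tfrac{2\gamma}3|\nabla Y|^4 .
$$
Put
$$
X=(Y-y)\nabla\omega-\omega\nabla(Y-y)+Z,\qquad H=\tfrac13(\Delta Y)^2+\tfrac23|\nabla^2Y|^2 .
$$
Using $\omega=g'(Y)\Delta Y+g''(Y)|\nabla Y|^2$, we get the pointwise identity
$$
(Y-y)\Delta\omega=\operatorname{div}X+g'(Y)H+\tfrac{2\gamma}3|\nabla Y|^4. \tag{11}
$$
We have $\int X_1=V$, because $g'(Y)(Y_{yy}Y_x-Y_{xy}Y_y)=\psi_{yy}Y_x-\psi_{xy}Y_y$.

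On the walls, $Y_x=Y_{xx}=0$. Put $\beta_\pm=Y_y(x,\pm1)$ and $\tau_\pm=\mp\omega(x,\pm1)$. Then
$$
\pm X_2(x,\pm1)=\tau_\pm(\beta_\pm-1)-\tfrac{2\gamma}3\beta_\pm^3 .
$$
Integrating (11) in $y$ gives
$$
\int(Y-y)\Delta\omega=V'+\int g'(Y)H+\tfrac{2\gamma}3\int\big(|\nabla Y|^4-1\big)+B_++B_-, \tag{12}
$$
where $B_\pm=\tau_\pm(\beta_\pm-1)-\tfrac{2\gamma}3(\beta_\pm^3-1)$.

Let $e=Y_y-1$ and $e_+=\max(e,0)$. Since $\int e=0$,
$$
\int\big(|\nabla Y|^4-1\big)\ge\int\big((1+e)^4-1-4e\big)=\int e^2\big((e+2)^2+2\big)\ge\int\big(e_+^4+2e^2\big). \tag{13}
$$
Also,
$$
H\ge\big(Y_{xx}+\tfrac13Y_{yy}\big)^2+\tfrac89Y_{yy}^2\ge\tfrac89e_y^2 .
$$

*The case $\alpha=\infty$.* Here $\gamma=1$ and $g'(\pm1)=0$, so $\tau_\pm=2\beta_\pm^2$. The bound $|Y|\le1$ gives $\beta_\pm\ge0$. Hence
$$
B_\pm=\tfrac23(\beta_\pm-1)^2(2\beta_\pm+1)\ge0 .
$$

*The case $\alpha\le1$.* Here $\gamma\le\frac13$ and $\tau_\pm=\alpha(1-\gamma)\beta_\pm=2\gamma\beta_\pm$. Hence $B_\pm=-\tfrac{2\gamma}3e(x,\pm1)^3$. The function $e(x,\cdot)$ has a zero. Integrating from that zero to each wall,
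$$
-(B_++B_-)\le2\gamma\int e_+^2|e_y|\le\tfrac{2\gamma}3\int e_+^4+\tfrac{3\gamma}2\int e_y^2 .
$$
The first term is absorbed by (13). The second is absorbed by $\int g'(Y)H$, because
$$
\tfrac89g'(Y)\ge\tfrac{16}{27}>\tfrac12\ge\tfrac{3\gamma}2 .
$$

In both cases, the right side of (12) is at least $V'+\frac{4\gamma}3\int e^2$. Poincaré's inequality $\int e^2\ge\frac{\pi^2}4\int(Y-y)^2$ completes the proof. ∎

### 4.3 Proof of Theorem 3(b)

If $\Phi=0$, the hypothesis gives $\psi=0$. Otherwise, divide $\psi$ and $\omega$ by $\kappa$ and keep the same names. Then (7) holds, and
$$
|\psi|\le g(1),\qquad\psi(x,\pm1)=\pm g(1),\qquad\Delta\omega=\kappa(\psi_y\omega_x-\psi_x\omega_y).
$$
The function $Y=g^{-1}(\psi)\in[-1,1]$ is continuous. We must show that $Y=y$.

*Step 1: the convective term is a derivative.* Let $F$ be the primitive of $g^{-1}$ that vanishes at $\pm g(1)$. It exists because $g^{-1}$ is odd. The function $G=F(\psi)$ is $C^1$, vanishes on the walls, and satisfies $\nabla G=Y\nabla\psi$. Thus
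$$
\int Y(\psi_y\omega_x-\psi_x\omega_y)=\int\big[(G\omega_x)_y-(G\omega_y)_x\big]=\frac d{dx}\int Y\psi_y\omega .
$$
Since $\psi_x=0$ on the walls,
$$
\int y(\psi_y\omega_x-\psi_x\omega_y)=\frac d{dx}\int y\psi_y\omega+\int\psi_x\omega,\qquad\int\psi_x\omega=\frac12\frac d{dx}\int(\psi_x^2-\psi_y^2).
$$
Subtracting gives
$$
\int(Y-y)\Delta\omega=E'(x),\qquad E=\kappa\int\Big[(Y-y)\psi_y\omega+\tfrac12(\psi_y^2-\psi_x^2)\Big]. \tag{14}
$$

*Step 2: regularization.* When $\alpha=\infty$, the function $Y$ need not be smooth. As in [19], we mix in a small amount of Poiseuille flow. For $0<\varepsilon<1$, let
$$
\psi_\varepsilon=(1-\varepsilon)\psi+\varepsilon g(y),\qquad Y_\varepsilon=g^{-1}(\psi_\varepsilon).
$$
Then $\psi_\varepsilon$ satisfies (7), and $\Delta^2\psi_\varepsilon=(1-\varepsilon)\Delta\omega$. Moreover, $Y_\varepsilon$ lies between $Y$ and $y$, and $Y_\varepsilon\to Y$ uniformly.

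We claim that $Y_\varepsilon$ is smooth on $\overline S$ and that $|\nabla Y_\varepsilon|\le C$, uniformly in $\varepsilon$. For $\alpha\le1$ this follows from $g'\ge\frac23$.

For $\alpha=\infty$ we have $g(1)-g(t)=(1-t)^2(2+t)/3$. Inside $S$ we have $|Y_\varepsilon|<1$, so $Y_\varepsilon$ is smooth there. Near $y=1$, the no-slip condition gives $g(1)-\psi_\varepsilon=(1-y)^2h$, where $h$ is smooth and $h\ge\varepsilon(2+y)/3$. Therefore
$$
(1-Y_\varepsilon)\sqrt{(2+Y_\varepsilon)/3}=(1-y)\sqrt h .
$$
The inverse function theorem gives smoothness up to this wall. The other wall is treated in the same way.

For the gradient bound, extend $\psi_\varepsilon$ by its wall values to a function in $C^{1,1}(\mathbb R^2)$. By Taylor's formula, every nonnegative $f\in C^{1,1}(\mathbb R^2)$ satisfies $|\nabla f|^2\le2\|\nabla^2f\|_\infty f$. Applying this to $g(1)\pm\psi_\varepsilon$ gives
$$
g'(Y_\varepsilon)^2|\nabla Y_\varepsilon|^2\le C\big(g(1)-|\psi_\varepsilon|\big)\le C(1-|Y_\varepsilon|)^2\le Cg'(Y_\varepsilon)^2 .
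$$
This proves the claim.

*Step 3: conclusion.* Let $V_\varepsilon$ be the quantity (10) for $Y_\varepsilon$, and put $W(x)=\sup_\varepsilon|V_\varepsilon(x)|$. By Step 2,
$$
W(x)\le C\sup_\varepsilon\int\big(|\omega_x|+|\psi_{xy}|+|\partial_xY_\varepsilon|\big)\le C'. \tag{15}
$$
Apply Lemma 10 to $Y_\varepsilon$, integrate over $|x|<T$, let $\varepsilon\to0$, and use (14). We obtain
$$
\gamma\int_{-T}^T\!\int(Y-y)^2\,dy\,dx\le E(T)-E(-T)+W(T)+W(-T). \tag{16}
$$
The right side is bounded, so $Y-y\in L^2(S)$. Since $|\psi-g(y)|\le|Y-y|$, the function $\psi-g(y)$ tends to zero with all derivatives as $|x|\to\infty$. In particular, $Y\to y$ uniformly and $E(T)-E(-T)\to0$.

On $|y|\le1-\delta$, the function $\partial_xY_\varepsilon=(1-\varepsilon)\psi_x/g'(Y_\varepsilon)$ tends to zero as $|x|\to\infty$, uniformly in $\varepsilon$. Elsewhere it is bounded. Thus (15) gives $\limsup_{|x|\to\infty}W\le C\delta$ for every $\delta>0$. The right side of (16) therefore tends to zero, and $Y=y$. ∎

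### 4.4 The linearized problem

For no-slip walls, the linearized operator is studied in [6]. The following short argument covers all positive frictions.

**Lemma 11.** *For $0<\alpha\le\infty$, the linearized problem in $S$ has no nonzero solution in $C_b^\infty$.*

*Proof.* Write $w=(\phi_y,-\phi_x)$, with $\phi=0$ on both walls, and let $U=1-\gamma y^2$. Then
$$
\Delta^2\phi=\kappa\,(U\Delta\phi_x-U''\phi_x).
$$
The function $\zeta=\phi/U$ belongs to $C_b^\infty$ and vanishes on the walls. For $\alpha=\infty$, this holds because $\phi$ vanishes there to second order.

Write $\simeq$ for equality up to a term $\Lambda'(x)$, where $\Lambda$ is the $y$-integral of a quadratic form in $\zeta$ and its derivatives, with bounded coefficients. Multiplying the right side of the equation by $\zeta$ gives
$$
\kappa\int\big(\phi\,\Delta\phi_x-UU''\zeta\zeta_x\big)\simeq0 .
$$
For the left side, use $\Delta\phi=U\Delta\zeta+2U'\zeta_y+U''\zeta$ together with
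$$
\int2U'\zeta_y\Delta\zeta\simeq\big[U'\zeta_y^2\big]_{-1}^1-U''\!\int(\zeta_y^2-\zeta_x^2),\qquad\int\zeta\Delta\zeta\simeq-\int|\nabla\zeta|^2 .
$$
The result is
$$
0\simeq\int\zeta\,\Delta^2\phi\simeq\int U(\Delta\zeta)^2+4\gamma\int\zeta_y^2+\big[\zeta_y(U'\zeta_y-\Delta\phi)\big]_{-1}^1 .
$$
If $\alpha<\infty$, the wall condition reads $\Delta\phi=U'\zeta_y$, and the bracket vanishes. If $\alpha=\infty$, then $\Delta\phi=2U'\zeta_y$ on the walls, and the bracket equals $2\zeta_y(x,1)^2+2\zeta_y(x,-1)^2$.

Hence $4\gamma\int\zeta_y^2\le\Lambda'$ for some $\Lambda$ as above. Since $\Lambda$ is bounded, $\zeta\in L^2(S)$. Then $\Lambda(\pm\infty)=0$, so $\zeta_y=0$ and $\zeta=0$. ∎

## 5. Bounded solutions in distorted domains

**Proposition 12.** *Let $\Omega$ and the finite friction $\alpha$ be as in §1.1. For all fluxes with sum zero, (1) has a bounded solution. If $n=3$, it can be chosen axisymmetric and swirl-free.*

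We follow the scheme of Ladyzhenskaya and Solonnikov [8]. For planar slip versions of the flux carrier, see [12, 14, 16, 17]. We give a proof that covers both dimensions.

*Proof.* If $n=3$, let $\theta$ be the azimuthal angle, and call a field *symmetric* if it is axisymmetric and swirl-free. Equivalently, the field is equivariant under the group $O(2)$ of isometries fixing the axis pointwise. If $n=2$, regard planar vectors as vectors in $\mathbb R^3$, put $\theta=x_3$, and call every planar field symmetric. In both cases, symmetric fields satisfy $w\cdot\nabla\theta=0$.

Let $\Omega_k$ be $\Omega$ with the parts $z\ge k$ of the outlets removed. A *cell* is either $\Omega_1$ or a slab $O_j\cap\{k<z<k+1\}$ with integer $k\ge1$. For a union $G$ of cells, put
$$
\mathcal N_G(u,\varphi)=\int_G\big[2Du:D\varphi+(\operatorname{curl}u\times u)\cdot\varphi\big]+\int_{\partial\Omega\cap\partial G}\alpha\,u\cdot\varphi .
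$$
The weak form of (1) is $\mathcal N_\Omega(u,\varphi)=0$ for all divergence-free $\varphi\in H^1$ that have bounded support and are tangent to $\partial\Omega$. If $u$ is symmetric, averaging over $O(2)$ shows that symmetric test fields suffice.

Let $\mathcal V_K$ be the space of symmetric test fields that vanish outside $\Omega_K$. These fields have zero flux in every outlet.

*Step 1: Korn and Hardy inequalities.* A symmetric rigid motion that is tangent to a segment of an outlet wall is an axial translation. If its flux is zero, it vanishes. Korn's second inequality and compactness, as in [13, Lemma 3.1], therefore give
$$
\|w\|_{H^1(G)}\le C\|Dw\|_{L^2(G)} \tag{17}
$$
for all cells $G$ and all $w\in\mathcal V_K$.

Let $\rho=\operatorname{dist}(\cdot,\partial\Omega)$, and let $\rho_0>0$ be small. Since $w\cdot\nabla\rho$ vanishes on the wall, Hardy's inequality along the normals gives
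$$
\|\rho^{-1}w\cdot\nabla\rho\|_{L^2(G\cap\{\rho<\rho_0\})}\le C\|w\|_{H^1(G)}. \tag{18}
$$
The constants are uniform, because there are only finitely many cells up to translation.

*Step 2: the flux carrier.* Join the last outlet to each other outlet by a smooth simple curve in $\Omega$ that is eventually parallel to the walls. If $n=3$, take the curve in the meridian half-plane, away from the axis. Mollify, at a small scale, the indicator function of one side of each curve. If $n=3$, choose the side that does not contain the axis.

A linear combination of these functions is a function $A_0\in C_b^\infty$ such that $\nabla A_0\times\nabla\theta$ has the prescribed fluxes. After decreasing $\rho_0$, it is locally constant on $\{\rho<2\rho_0\}$. If $n=3$, it is axisymmetric and vanishes in a uniform neighbourhood of the axis.

Let $\mu$ be Hopf's cutoff: $\mu=1$ near $0$, $\mu=0$ on $[\rho_0,\infty)$, and $|\mu'(t)|\le\varepsilon/t$. Put
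$$
A=A_0\,\mu(\rho),\qquad a=\nabla A\times\nabla\theta .
$$
The field $a\in C_b^\infty$ is symmetric and divergence-free, vanishes near $\partial\Omega$, and has the prescribed fluxes. For symmetric $w$,
$$
a\times w=(w\cdot\nabla A)\nabla\theta=A_0\,\mu'(\rho)\,(w\cdot\nabla\rho)\nabla\theta .
$$
By (18), $\|a\times w\|_{L^2(G)}\le C\varepsilon\|w\|_{H^1(G)}$, with $C$ independent of $\varepsilon$.

For $u=a+w$ we have, pointwise,
$$
(\operatorname{curl}u\times u)\cdot w=\operatorname{curl}u\cdot(a\times w).
$$
Fix $\varepsilon$ small. Then (17) and Young's inequality give, on every cell,
$$
\mathcal N_G(a+w,w)\ge c\|w\|_{H^1(G)}^2-C. \tag{19}
$$
From now on, constants may depend on the fluxes but not on $K$.

Summing (19) over the cells of $\Omega_K$, the Galerkin method and Brouwer's theorem give $w=w_K\in\mathcal V_K$ with
$$
\mathcal N_\Omega(a+w,\varphi)=0\quad\text{for all }\varphi\in\mathcal V_K,\qquad\|w\|_{H^1(\Omega)}^2\le CK. \tag{20}
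$$

*Step 3: a local inequality.* Let $G$ be either $\Omega_k$ or a finite union of consecutive slabs. Let $G'$ be the union of the adjacent cells, and assume that these are slabs in $\Omega_K$.

Choose a cutoff $\eta$ that equals $1$ on $G$, vanishes outside $G\cup G'$, and depends only on $z$ in each slab of $G'$. Since $w$ has zero flux, $\operatorname{div}(\eta w)=\eta'w_z$ has mean zero on each of these slabs. Correct $\eta w$ there by Bogovskii's operator [5, Ch. III], and average over $O(2)$ if $n=3$. This gives $\varphi\in\mathcal V_K$, equal to $w$ on $G$ and to zero outside $G\cup G'$, with $\|\varphi\|_{H^1(G')}\le C\|w\|_{H^1(G')}$.

The embedding $H^1\subset L^4$ and the trace theorem give
$$
|\mathcal N_{G'}(a+w,\varphi)|\le C\big(1+\|w\|_{H^1(G')}^3\big).
$$
If $G$ consists of $\ell$ cells, then (19) and (20) yield
$$
\|w\|_{H^1(G)}^2\le C\big(\ell+\|w\|_{H^1(G')}^3\big). \tag{21}
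$$

*Step 4: uniform bounds.* Suppose that a nondecreasing sequence satisfies
$$
y_k\le C_0\big(k+(y_{k+1}-y_k)^{3/2}\big)\quad(1\le k<L),\qquad y_L\le\lambda L,
$$
where $\lambda\ge C_0$. Then
$$
y_k\le\lambda k+C_0\lambda^{3/2}\qquad(1\le k\le L). \tag{22}
$$
Indeed, if (22) held at $k+1$ and failed at $k$, then $y_{k+1}-y_k<\lambda$. The recursion would then give (22) at $k$, a contradiction.

Apply this first to $y_k=\|w\|_{H^1(\Omega_k)}^2$, with $L=K$. By (20) and (21), we get $\|w\|_{H^1(\Omega_k)}^2\le C_1k$ for $1\le k\le K$.

Next, fix an outlet and an integer $m$ with $2\le m\le K/2$. Take
$$
y_k=\|w\|^2_{H^1(O_j\cap\{|z-m|<k\})},\qquad L=m-1 .
$$
Then $y_L\le2C_1m\le4C_1L$, and (21) gives the recursion. By (22), $y_1\le C$, independently of $m$ and $K$.

A subsequence of $w_K$ therefore converges weakly in $H^1(\Omega_k)$ and strongly in $L^4(\Omega_k)$, for every $k$. Adding $a$ to the limit gives a weak solution with the prescribed fluxes and uniformly bounded local $H^1$ norms. It is bounded by (R1). ∎

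## 6. Convergence in the outlets

**Proof of Theorem 1.** By Proposition 12, it suffices to prove the last assertion. Let $u$ be a bounded solution, axisymmetric if $n=3$. Fix an outlet, scale it to $d_j=1$, and put $P=P_j$ and $w=u-P$.

Every sequence of translates $u(\cdot+s_ie_z)$ with $s_i\to\infty$ subconverges to a bounded solution in the whole straight channel or pipe, with the same flux. By Theorem 2(a) or Theorem 3(a), the limit is $P$. Hence $w\to0$ with all derivatives as $z\to\infty$.

To obtain the rate, let
$$
R(t)=\sup_{s\ge t}\|w\|_{H^1(s<z<s+1)} .
$$
We claim that there is an integer $\ell\ge1$ such that $R(t+\ell)\le R(t)/2$ for all $t\ge\ell$.

If not, then for every integer $i\ge1$ there are $t_i\ge i$ and $s_i\ge t_i+i$ with
$$
\|w\|_{H^1(s_i<z<s_i+1)}>\tfrac12R(t_i)>0 .
$$
Put $w_i=w(\cdot+s_ie_z)/R(t_i)$. Its $H^1$ norm is at most $1$ on each unit slab in $\{z>-i\}$, and exceeds $\frac12$ on $\{0<z<1\}$. It has zero flux and solves (3) with $b=u(\cdot+s_ie_z)$, which tends to $P$.

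By (R2), a subsequence of $w_i$ converges locally, with all derivatives, to a nonzero $C_b^\infty$ solution of the linearized problem. This solution is axisymmetric if $n=3$. That contradicts Lemma 8 or Lemma 11, and the claim follows.

Since $R$ is nonincreasing, the claim gives $R(t)\le Ce^{-ct}$. Estimate (R2) now gives (2). ∎

**Proof of Corollary 4.** The condition is necessary because $P_j$ does not change direction.

Conversely, suppose that it holds, and scale the outlet to $d_j=1$. In every limit of translates, the axial velocity has one sign on each cross-section. The stream function is then monotone in $y$, so $|\psi|\le|\Phi_j|/2$. By Theorem 3(b), the limit is $P_j$. Hence $u-P_j\to0$ with all derivatives. The argument for the exponential rate applies unchanged, using Lemma 11 with $\alpha=\infty$. ∎
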